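# Universal lattice codes for MIMO wiretap channels with no gap to secrecy capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luzzi, Vehkalahti and Ling constructed lattice codes for fading MIMO wiretap channels that universally achieve secrecy rates below $C_b-C_e-\kappa$, where $\kappa>0$ is a constant. We remove the gap. One nested lattice code achieves any rate below $C_b-C_e$ simultaneously for all fading sequences whose average mutual information is at least $C_b$ for Bob and at most $C_e$ for Eve. Error probability and leakage are exponentially small, uniformly over channels and messages. The rate is optimal. The proof rests on two high-moment bounds for random affine lattices. For stationary ergodic fading we also reach this rate with polynomial-time encoding and decoding.

## 1. Introduction

### 1.1 The problem and previous results

Alice has $n$ antennas and sends $x_1,\dots,x_T\in\mathbb C^n$ with $\sum_i|x_i|^2\le TP$. Bob receives $H_{b,i}x_i+w_{b,i}$ and Eve receives $H_{e,i}x_i+w_{e,i}$, with standard complex Gaussian noise. Bob knows his matrices, Eve knows all the matrices, and Alice knows none. The matrices may depend on the code. They are independent of the message, of Alice's private randomness and of the noise. Put
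$$\mathcal C_T(H)=\frac1T\sum_{i=1}^T\ln\det\Big(I+\frac Pn H_i^\dagger H_i\Big).$$

Given $C_b>C_e\ge0$, we consider two models.

* **(AV)** The matrices are arbitrary, subject to $\mathcal C_T(H_b)\ge C_b$ and $\mathcal C_T(H_e)\le C_e$. Constant sequences give the *static compound* channel.
* **(F)** The matrices are random, and for every $\theta>0$,
$$\Pr\{\mathcal C_T(H_b)<C_b-\theta\}\to0,\qquad T\,\Pr\{\mathcal C_T(H_e)>C_e+\theta\}\to0 .$$

These contain the models of Luzzi, Vehkalahti and Ling [1]. Their main theorem gives strong secrecy and semantic security at rates
$$R<C_b-C_e-\kappa,\qquad \kappa=2n\ln(2n/\pi)-\ln(\mathrm d_b\mathrm d_e).$$
Here $\mathrm d_b$ and $\mathrm d_e$ are asymptotic normalized minimum determinants of the fine lattice and of the dual of the coarse lattice. Their lattices give $\kappa=2n\ln\big(23^{(n-1)/(10n)}nG/\pi\big)$ with $G\approx92.368$, which is about $6.76$ nats for $n=1$.

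Better lattices cannot make this formula vanish. Minkowski's theorem gives $\mathrm d_b,\mathrm d_e\le(4n/\pi e)^n$, so $\kappa\ge2n\ln(e/2)$. Whether $C_b-C_e$ is universally achievable is left open in [1].

The best related results that I know of are the following.

* For static compound channels, Campello, Ling and Belfiore [2] reduce the lattice gap to $n$ nats and pose its removal as an open problem. The 2026 construction of Souza, Li and Ling [3] still has a gap of at least $n$.
* Polar lattices achieve the secrecy capacity of a known scalar Gaussian channel [4].
* Unstructured random codes achieve $C_b-C_e$ on compact static compound sets [5]. He and Yener [6] treat an arbitrarily varying eavesdropper with a known main channel.
* Without secrecy, lattices achieve capacity on static compound channels and on ergodic channels with known statistics [7]. For unknown statistics, [8] achieves a constant gap.

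### 1.2 New results

We work in a more general real model. A *channel* is a real matrix $H$ with $N$ columns and any number of rows. Its output is $Hx+w$, where $w$ is standard Gaussian. Inputs lie in the ball $\mathcal B=\{x\in\mathbb R^N:|x|^2\le N\}$. Put
$$J(H)=\frac1{2N}\ln\det(I+H^{\mathsf T}H).$$
Call $H$ *$\beta$-banded* if $(H^{\mathsf T}H)_{ij}=0$ whenever $|i-j|\ge\beta$.

After rescaling, the MIMO model has
$$N=2nT,\qquad \beta=2n,\qquad \mathcal C_T=2nJ. \tag{1}$$
Banded channels also include time-varying multipath channels of bounded delay.

**Codes.** A *nested lattice code* consists of lattices $\Lambda_e\subset\Lambda_b$ and a fixed translate $\Gamma=\Lambda_b+d$. The messages $m$ index the $M=[\Lambda_b:\Lambda_e]$ cosets $\Gamma_m$ of $\Lambda_e$ in $\Gamma$. Alice sends a uniformly random point of $\Gamma_m\cap\mathcal B$. No randomness is shared.

Given a design value $c_b\le J(H)$, Bob picks any $s\in(0,1]$ with $c_b\le J(sH)\le c_b+1$. He then uses a regularized (MMSE-type) lattice decoder, as in [9]:
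$$\operatorname*{argmin}_{x'\in\Gamma}\ \big(|x'|^2+s^2|y-Hx'|^2\big). \tag{2}$$
Ties count as errors.

**Secrecy.** Let $P_m$ be the density of Eve's output $Z$ given the message $m$. Define
$$\sigma(H)=1-\int\min_m P_m(z)\,dz .$$
Then $P_m=(1-\sigma)P_*+\sigma P_m'$, where $P_*$ does not depend on $m$. So with probability $1-\sigma$, Eve's observation is exactly independent of the message. Consequently:

* Any two $P_m$ are within total variation distance $\sigma$. This is semantic security in its distinguishing form [10].
* For every message distribution, the mutual information between the message and $Z$ is at most $\sigma\ln M$.
* Processing $Z$ cannot increase $\sigma$.

For a random channel known to Eve, the same statements hold with $\mathbb E\,\sigma(H)$.

**Theorem 1.** Fix an integer $\beta\ge1$ and numbers $c_b>c_e\ge0$ and $0<r<c_b-c_e$. There is $\gamma>0$ such that, for all large $N$, some nested lattice code with $e^{rN}\le M=O(e^{rN})$ has both of the following properties.

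1. For every $\beta$-banded $H$ with $J(H)\ge c_b$ and every message, decoder (2) recovers the transmitted point with probability at least $1-e^{-\gamma N}$.
2. For every $\beta$-banded $H$ with $J(H)\le c_e$, we have $\sigma(H)\le e^{-\gamma N}$.

There is no further assumption on the gains, the ranks or the numbers of receive antennas.

**Corollary 2 (no gap).** Let $0<R<C_b-C_e$. One sequence of nested lattice codes of rate at least $R$, depending only on $n,P,C_b,C_e,R$, has the following properties.

1. In model (AV), the error probability, $\sigma$ and the leaked mutual information are $e^{-\Omega(T)}$, uniformly over channels and message distributions.
2. In model (F), the codes are reliable and strongly secret for every message distribution.
3. If the factor $T$ is removed from (F), the codes remain reliable and semantically secure.

If both receivers have at least $n$ antennas, as in [1], no codes achieve a rate above $C_b-C_e$ throughout (AV) or (F).

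**Theorem 3 (polynomial time).** Fix the antenna numbers, a fading-block length and $0<R<C_b-C_e$. There is a sequence of codes of lengths $T\to\infty$ and rate at least $R$ with the following properties.

1. Each code is specified by a table of $T^{O(1)}$ real numbers. Encoding and decoding use $T^{O(1)}$ arithmetic operations, comparisons and uniform random choices.
2. The codes are reliable and semantically secure for all stationary ergodic block fading with white-input capacity at least $C_b$ for Bob and at most $C_e$ for Eve.
3. If that fading is static or i.i.d., the error probability and the leaked mutual information are $e^{-\Omega(T/\log T)}$.

### 1.3 Method

The channels can be approximated by a net of size $e^{O(N)}$, with a large implied constant. The usual first-moment argument shows that a random lattice fails on one channel with probability $e^{-cN}$. Near capacity $c$ is small, so a union bound over the net fails.

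For codebooks with independent codewords, strong soft-covering lemmas overcome this kind of obstacle [11]. We follow that strategy, but lattice points are far from independent. Propositions 6 and 7 supply the missing concentration. They give failure probability $e^{-aN}$ for *every* fixed $a$, with no loss of rate.

Throughout, $\|\cdot\|$ is the operator norm and all functions are Borel.

## 2. High moments of random affine lattices

A *grid* is a translate of a full-rank lattice. Grids of covolume $V$ form a homogeneous space of $\mathrm{SL}_N(\mathbb R)\ltimes\mathbb R^N$, with a unique invariant probability measure. A *random grid* has this law. It can be written as $\Lambda+d$, where $\Lambda$ is a Haar-random lattice and $d$ is uniform modulo $\Lambda$.

We use two classical theorems.

**Siegel–Rogers formula** [12]. For $1\le k<N$ and $F\ge0$,
$$\mathbb E\sum_{\substack{u_1,\dots,u_k\in\Lambda\\ \text{linearly independent}}}F(u_1,\dots,u_k)=V^{-k}\int F .$$

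**Babenko–Beckner inequality** [13]. Let $\hat g(\xi)=\int g(x)e^{-2\pi i\langle x,\xi\rangle}dx$. For $m\ge2$ and $m'=m/(m-1)$,
$$\|\hat g\|_m\le\big(m'^{\,1/m'}m^{-1/m}\big)^{N/2}\|g\|_{m'} .$$

### 2.1 The moment expansion

Regard a $t$-tuple of points as an $N\times t$ matrix. Let $\mathcal W_t$ be the set of subspaces of $\mathbb Q^t$ that contain $\mathbf 1=(1,\dots,1)$. For $W\in\mathcal W_t$ of dimension $k$, let $B_W$ be a $k\times t$ matrix whose rows form a $\mathbb Z$-basis of $W\cap\mathbb Z^t$. Define
$$\mathcal I_W(F)=\int_{\mathbb R^{N\times k}}F(ZB_W)\,dZ .$$
This does not depend on the basis. The next lemma is a form of the affine Rogers formula of [14].

**Lemma 4.** For a random grid $\Gamma$ of covolume $1$, $t<N$ and $F\ge0$,
$$\mathbb E\sum_{X\in\Gamma^t}F(X)=\sum_{W\in\mathcal W_t}\mathcal I_W(F).$$

*Proof.* Write $X=x_1\mathbf 1+(0,v_2,\dots,v_t)$ with $v_i\in\Lambda$. In a basis of $\Lambda$, the second term is an integer matrix. Let $W_0$ be its rational row space, and let the rows of $B_0$ be a basis of $W_0\cap\mathbb Z^t$. The matrices with row space $W_0$ are exactly the products $UB_0$, where $U$ is a uniquely determined tuple of linearly independent vectors of $\Lambda$.

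The map $W_0\mapsto W=\mathbb Q\mathbf 1\oplus W_0$ is a bijection from the subspaces of $\{0\}\times\mathbb Q^{t-1}$ onto $\mathcal W_t$. The rows of $B_0$, together with $\mathbf 1$, form a basis of $W\cap\mathbb Z^t$. Averaging over $d$ turns the sum over $x_1$ into an integral. The Siegel–Rogers formula does the same for the sum over $U$. ∎

Let the *height* $h=h(W)$ be the largest absolute value of a $k\times k$ minor of $B_W$. Choose a set $S$ of columns attaining it, let $B_S$ be that submatrix, and put $D=B_S^{-1}B_W$. The columns of $D$ indexed by $S$ form the identity matrix. By Cramer's rule, all entries of $D$ lie in $h^{-1}\mathbb Z\cap[-1,1]$. Substituting $Y=ZB_S$ gives
$$\mathcal I_W(F)=h^{-N}\int_{\mathbb R^{N\times k}}F(YD)\,dY. \tag{3}$$

**Lemma 5.** For $a,L\ge0$ and $N\ge2t^2+4$,
$$\sum_{W\in\mathcal W_t}\min\big(e^{-aN},\,e^{LN}h(W)^{-N}\big)\le C(t,a,L)\,e^{-aN}.$$

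*Proof.* Since $D$ determines $W$, at most $t(2h+1)^{t^2}$ subspaces have height $h$. The number of terms with $h<e^{2(a+L)}$ is therefore bounded independently of $N$. Every other term is at most $e^{-aN}h^{-N/2}\le e^{-aN}h^{-t^2-2}$, and these bounds are summable. ∎

### 2.2 Sums over points

**Proposition 6.** For all $\varepsilon,a>0$ there are an even integer $t$ and a number $N_0$ with the following property. Let $N\ge N_0$ and let $\Gamma$ be a random grid of any covolume $V$. If $f\ge0$, $\int f\le1$ and $V\sup f\le e^{-\varepsilon N}$, then
$$\mathbb E\Big(V\sum_{x\in\Gamma}f(x)-\int f\Big)^t\le e^{-aN}.$$

Central moments of lattice point counts were studied in [14, 15] for sets of subexponential volume. The use of sharp Fourier or Young constants to bound the density of a long sum follows Bobkov and Chistyakov [16].

*Proof.* Replacing $f(x)$ by $Vf(V^{1/N}x)$, we may assume $V=1$. Put $\mu=\int f$ and $\Sigma=\sum_{x\in\Gamma}f(x)$. Let $j_0=\lceil(a+1)/\varepsilon\rceil$, and choose an even $t$ with $(t-j_0)/j_0\ge e^{2a+3}$.

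Let $W\in\mathcal W_u$ have codimension $j$, where $u\le t$. In (3), bound the $j$ factors outside $S$ by $\sup f$. This gives
$$\mathcal I_W(f^{\otimes u})\le h^{-N}e^{-\varepsilon jN}. \tag{4}$$
By Lemmas 4 and 5, the moments of $\Sigma$ up to order $t$ are finite for large $N$.

*Centering.* Call $W$ *reduced* if it contains no standard basis vector. Let $b_j$ be the sum of $\mathcal I_W(f^{\otimes j})$ over reduced $W\in\mathcal W_j$, and put $b_0=1$.

Each $W\in\mathcal W_u$ splits uniquely into the span of the standard basis vectors it contains and a reduced subspace on the remaining coordinates. Each such basis vector contributes a factor $\mu$ to $\mathcal I_W$. Hence
$$\mathbb E\,\Sigma^u=\sum_{j=0}^u\binom uj\mu^{u-j}b_j\qquad(u\le t).$$
The central moments satisfy the same triangular system. Therefore $\mathbb E(\Sigma-\mu)^t=b_t$.

*Reduced subspaces.* We claim that every reduced $W\in\mathcal W_t$ satisfies
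$$\mathcal I_W(f^{\otimes t})\le e^{-(a+1)N}. \tag{5}$$
Let $j\ge1$ be its codimension. If $j\ge j_0$, then (5) follows from (4).

Suppose $j<j_0$. Each row of $D$ lies in $W$, so it is not a standard basis vector. It therefore has a nonzero entry in one of the $j$ columns outside $S$. One of these columns thus has $m\ge(t-j)/j\ge e^{2a+3}$ nonzero entries. Write them as $\lambda_1/h,\dots,\lambda_m/h$, with nonzero integers $\lambda_i$.

In (3), bound the other factors outside $S$ by $1$ and integrate out the variables absent from this column. We obtain
$$\mathcal I_W(f^{\otimes t})\le h^{-N}\int f\Big(\frac1h\sum_{i=1}^m\lambda_iy_i\Big)\prod_{i=1}^mf(y_i)\,dy
=h^{-N}\int f(z/h)\,g(z)\,dz\le\|g\|_\infty .$$
Here $g=g_1*\dots*g_m$ and $g_i(z)=|\lambda_i|^{-N}f(z/\lambda_i)$.

Since $0\le g_i\le1$ and $\int g_i\le1$, we have $\|g_i\|_{m'}\le1$. Fourier inversion, Hölder's inequality and the Babenko–Beckner inequality give
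$$\|g\|_\infty\le\prod_{i=1}^m\|\hat g_i\|_m\le\Big(\frac{m'^{\,m-1}}m\Big)^{N/2}\le\Big(\frac em\Big)^{N/2}\le e^{-(a+1)N}.$$
This proves (5).

By (4), (5) and Lemma 5, $b_t\le Ce^{-(a+1)N}$. This is at most $e^{-aN}$ for large $N$. ∎

### 2.3 Sums over pairs

**Proposition 7.** Let $\varepsilon,L>0$ and let $\Gamma$ be a random grid of covolume $V$. Let $K\ge0$ vanish outside $\Omega\times\Omega$, where $\operatorname{vol}\Omega\le e^{LN}V$. Suppose that each of
$$\sup K,\qquad V^{-2}\iint K,\qquad V^{-1}\int K(\lambda z+u,\lambda'z+u')\,dz \tag{6}$$
is at most $e^{-\varepsilon N}$, for all $(\lambda,\lambda')\in\mathbb Z^2\setminus\{0\}$ and $u,u'\in\mathbb R^N$. Then for every integer $t\ge1$ and $N\ge8t^2+4$,
$$\mathbb E\Big(\sum_{x,x'\in\Gamma}K(x,x')\Big)^t\le C(t,\varepsilon,L)\,e^{-\varepsilon tN}.$$

*Proof.* Rescale so that $V=1$, and apply Lemma 4 to the function $F=K^{\otimes t}$ of $2t$ points. By (3), $\mathcal I_W(F)\le e^{2tLN}h(W)^{-N}$. By Lemma 5, it suffices to prove $\mathcal I_W(F)\le e^{-\varepsilon tN}$ for every $W$.

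Choose $B_W$ in integer row echelon form, and group its columns into $t$ consecutive pairs. Assign each integration variable $z_i$ to the pair containing the pivot of row $i$. The $j$-th factor of $F(ZB_W)$ involves only variables assigned to pairs $1,\dots,j$.

Integrate out the variables of pair $t$, then those of pair $t-1$, and so on. At each stage only one remaining factor involves these variables, and there are three cases.

* If the pair has no variable, bound the factor by $\sup K$.
* If it has one variable, the integral has the third form in (6).
* If it has two, the factor is $K(\lambda_1z+u,\ \lambda_2z+\lambda_3z'+u')$ with integers $\lambda_i$ and $\lambda_1\lambda_3\ne0$. Its integral is $|\lambda_1\lambda_3|^{-N}\iint K$.

Each stage contributes at most $e^{-\varepsilon N}$. ∎

### 2.4 Negligible random variables

Consider a family of nonnegative random variables $Y$, indexed by $N$ and possibly by other parameters. Call it *negligible* if, for every $a>0$, there are $\gamma>0$ and $N_0$ such that
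$$\Pr\{Y>e^{-\gamma N}\}\le e^{-aN}$$
for all members with $N\ge N_0$.

Negligibility is preserved by finite sums and, crucially, by **maxima over $e^{O(N)}$ members** of a family.

By Markov's inequality, a family is negligible if for every $a$ there is $t$ such that $\mathbb E\,Y^t\le e^{-aN}$ uniformly for large $N$. Thus the absolute deviations in Proposition 6 and the sums in Proposition 7 are negligible.

## 3. Channel nets and Gaussian identities

Let $\mathcal G(c)$ be the set of positive semidefinite $N\times N$ matrices $G$ such that $G_{ij}=0$ for $|i-j|\ge\beta$ and $\det(I+G)\le e^{2cN}$.

**Lemma 8.** Fix $\beta$, $c$ and $0<\eta\le1$. Every subset of $\mathcal G(c)$ contains an $\eta$-net for itself, in operator norm, of size $e^{O(N)}$.

*Proof.* Put $Q=I+G$. All its eigenvalues are at least $1$, so by interlacing every principal minor of $Q$ is at most $\det Q$. The principal submatrix indexed by a residue class modulo $\beta$ is diagonal. Hence $\prod_iQ_{ii}\le e^{2\beta cN}$.

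Also $1+|G_{ij}|\le1+\sqrt{G_{ii}G_{jj}}\le\sqrt{Q_{ii}Q_{jj}}$. Therefore
$$\prod_{|i-j|<\beta}(1+|G_{ij}|)\le e^{4\beta^2cN}.$$

Put $\zeta=4\beta/\eta$, and round $\zeta G_{ij}$ toward zero to an integer $k_{ij}$. Two matrices with the same array $(k_{ij})$ differ by at most $2/\zeta$ in each entry, hence by at most $\eta$ in norm.

Each array has at most $2\beta N$ positions and satisfies
$$\prod(1+|k_{ij}|)\le\Pi:=\zeta^{2\beta N}e^{4\beta^2cN}.$$
The number of such arrays is at most
$$\Pi^2\Big(\sum_{k\in\mathbb Z}(1+|k|)^{-2}\Big)^{2\beta N}\le\Pi^2\,3^{2\beta N}.$$
Choose one matrix of the subset for each array that occurs. ∎

Let $\phi$ be the standard Gaussian density on $\mathbb R^N$, and let $v_N=\operatorname{vol}\mathcal B$. From now on,
$$f=\mathbf 1_{\mathcal B}/v_N .$$
Stirling's formula gives $v_N\sim(2\pi e)^{N/2}/\sqrt{\pi N}$, and $\phi\ge(2\pi e)^{-N/2}$ on $\mathcal B$. So for large $N$,
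$$f\le N\phi. \tag{7}$$

For a positive semidefinite $N\times N$ matrix $A$ and $y\in\mathbb R^N$, put
$$Q=I+A^2,\qquad |v|_Q^2=v^{\mathsf T}Qv,\qquad \hat x=\hat x(y)=Q^{-1}Ay .$$
Let $q$ be the density of $\mathcal N(0,Q)$. Completing the square gives, for all $x$ and $y$,
$$\frac{\phi(y-Ax)}{q(y)}=\exp\Big(NJ(A)+\tfrac12|x|^2-\tfrac12|x-\hat x|_Q^2\Big). \tag{8}$$

If $x$ and $w$ are independent standard Gaussians and $y=Ax+w$, then $y$ has density $q$ and $|x-\hat x|_Q^2$ has law $\chi^2_N$. We use the standard tail bound
$$\Pr\{|\chi_N^2-N|>\delta N\}\le2e^{-\delta^2N/8}\qquad(0<\delta\le1). \tag{9}$$

## 4. The random code

Set
$$\varepsilon=\frac{c_b-c_e-r}3,\qquad \rho=e^{-c_b},\qquad \tau=\frac{\rho^2-1+2c_b}2,\qquad \delta=\frac12\min\Big(\varepsilon,\tau,\frac{\rho^2}2\Big).$$
All four are positive, since $e^{-2c_b}>1-2c_b$. Fix a prime $p>2/\rho$. From now on $N$ is large in terms of these constants and $\beta$.

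Choose $M=p^\ell$ with $e^{rN}\le M<pe^{rN}$. Since $\ln p>r$, we have $\ell<N$. Put
$$V_b=v_Ne^{-(c_b-\varepsilon)N},\qquad V_e=MV_b .$$
Then
$$V_b\sup f\le V_e\sup f\le pe^{-(c_e+2\varepsilon)N}\le e^{-\varepsilon N}. \tag{10}$$

Let $\Gamma=\Lambda_b+d$ be a random grid of covolume $V_b$. Call $\mathcal L:\Gamma\to\mathbb F_p^\ell$ *affine* if $\mathcal L(d+v)=\mathcal L(d)+\mathcal L_0(v)$ for a homomorphism $\mathcal L_0$ on $\Lambda_b$. Choose $\mathcal L$ uniformly among the surjective affine maps, and put
$$\Lambda_e=\ker\mathcal L_0,\qquad \Gamma_m=\mathcal L^{-1}(m).$$

This construction commutes with the action of $\mathrm{SL}_N(\mathbb R)\ltimes\mathbb R^N$. Hence the law of each $\Gamma_m$ is invariant, and so **each $\Gamma_m$ is a random grid of covolume $V_e$**.

Define $\nu_m=V_e\sum_{x\in\Gamma_m}f(x)$. Given $m$, Alice sends $x\in\Gamma_m$ with probability $V_ef(x)/\nu_m$. By (10) and Proposition 6,
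$$\max_m|\nu_m-1|\ \text{ is negligible.} \tag{11}$$
In particular, with probability tending to $1$, all the sets $\Gamma_m\cap\mathcal B$ are nonempty and the encoder is defined.

Let $\mathcal E$ be the event that none of $\Lambda_b\setminus\{0\}$, $\Lambda_b+d$ and $\Lambda_b+2d$ meets $\rho\mathcal B$. Both $d$ and $2d$ are uniform modulo $\Lambda_b$. So each of the three sets has on average $\rho^Nv_N/V_b=e^{-\varepsilon N}$ points in that ball. Thus $\Pr(\mathcal E)\ge1-3e^{-\varepsilon N}$. On $\mathcal E$, all distinct $x,x'\in\Gamma$ satisfy
$$\min\big(|x'|,\,|x-x'|,\,|x+x'|\big)>\rho\sqrt N. \tag{12}$$

## 5. Secrecy

**Reduction to a net.** Take a $\delta$-net of $\mathcal G(c_e)$ from Lemma 8. Let $\mathcal A_e$ consist of the matrices $A=(G_0+\delta I)^{1/2}$ with $G_0$ in the net. Since $I+A^2\preceq(1+\delta)(I+G_0)$, each of them satisfies $J(A)\le c_e+\delta/2$.

Every admissible eavesdropper channel $H$ satisfies $H^{\mathsf T}H\preceq A^2$ for some $A\in\mathcal A_e$. Then $U=HA^{-1}$ has norm at most $1$. With fresh standard noise $w'$, the vector
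$$U(Ax+w)+(I-UU^{\mathsf T})^{1/2}w'$$
has the law of the output of $H$. Hence $\sigma(H)\le\sigma(A)$.

**A fixed channel in the net.** Fix $A\in\mathcal A_e$. As in the usual soft-covering argument, we truncate the likelihood ratio. For each output $z$, define
$$f_z(x)=f(x)\,\frac{\phi(z-Ax)}{q(z)}\,\mathbf 1\big\{|x-\hat x(z)|_Q^2\ge(1-\delta)N\big\}.$$
By (7), $\int f_z\le N$. By (8), (10) and the bound $|x|^2\le N$ on $\mathcal B$,
$$V_e\sup f_z\le pe^{-(c_e+2\varepsilon)N}e^{(c_e+\delta)N}\le e^{-\varepsilon N}.$$

Put
$$\Theta(z)=\max_m\Big|V_e\sum_{x\in\Gamma_m}f_z(x)-\int f_z\Big|,\qquad \Theta_A=\int q(z)\Theta(z)\,dz .$$
Apply Proposition 6 to $f_z/N$ and each $\Gamma_m$. For every $a$ it gives a $t$ such that, for large $N$,
$$\mathbb E\,\Theta(z)^t\le MN^te^{-aN}$$
uniformly in $z$ and $A$. By Jensen's inequality, the same bound holds for $\mathbb E\,\Theta_A^t$. Since $a$ is arbitrary and $M=e^{O(N)}$,
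$$\max_{A\in\mathcal A_e}\Theta_A\ \text{ is negligible.} \tag{13}$$

For all $m$ and $z$,
$$\nu_mP_m(z)=V_e\sum_{x\in\Gamma_m}f(x)\phi(z-Ax)\ge q(z)\Big(\int f_z-\Theta(z)\Big).$$
By (7) and (9), the truncation removes little mass:
$$\int q(z)\int f_z(x)\,dx\,dz\ge1-2Ne^{-\delta^2N/8}.$$
It follows that
$$\big(\max_m\nu_m\big)\big(1-\sigma(A)\big)\ge1-2Ne^{-\delta^2N/8}-\Theta_A .$$
Since $0\le1-\sigma(A)\le1$, we conclude that
$$\sigma(A)\le2Ne^{-\delta^2N/8}+\Theta_A+\max_m|\nu_m-1|. \tag{14}$$

## 6. Reliability

For a positive semidefinite matrix $A$, define
$$\Delta_A(x,x',w)=|x'|^2+|w+A(x-x')|^2-|x|^2-|w|^2 .$$
With $y=Ax+w$, identity (8) shows that
$$\Delta_A=2\ln\frac{\phi(x)\phi(y-Ax)}{\phi(x')\phi(y-Ax')}=|x'-\hat x|_Q^2-|x-\hat x|_Q^2. \tag{15}$$

### Step 1. Normalizing the channel

Fix an admissible channel $H$ for Bob, his parameter $s$, and a transmitted point $x\in\Gamma\cap\mathcal B$. Put $A_1=s(H^{\mathsf T}H)^{1/2}$. The objective in (2) at $x'$, minus its value at $x$, equals
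$$|x'|^2-|x|^2+|A_1(x-x')|^2+2\langle\xi,x-x'\rangle,\qquad \xi\sim\mathcal N(0,s^2A_1^2).$$
The set of $\xi$ for which decoding succeeds is an intersection of half-spaces, so it is convex.

Let $\xi'\sim\mathcal N(0,(1-s^2)A_1^2)$ be independent of $\xi$. If $\xi$ lies outside the convex set, then so does at least one of $\xi\pm\xi'$. Each of these has the law of $A_1w$, where $w\sim\phi$. Therefore
$$\Pr\{\text{error}\mid x\}\le2\Pr_w\big\{\exists\,x'\in\Gamma\setminus\{x\}:\ \Delta_{A_1}(x,x',w)\le0\big\}. \tag{16}$$

### Step 2. Reduction to a net

Put $\eta=\delta/21$. Take an $\eta^2$-net of
$$\{G\in\mathcal G(c_b+1):\ \det(I+G)\ge e^{2c_bN}\},$$
and let $\mathcal A_b$ be the set of square roots of its elements. Then $|\mathcal A_b|=e^{O(N)}$, and $J(A)\ge c_b$ for all $A\in\mathcal A_b$.

Operator monotonicity of the square root gives $\|G^{1/2}-G_0^{1/2}\|\le\|G-G_0\|^{1/2}$. Hence some $A\in\mathcal A_b$ satisfies $\|A-A_1\|\le\eta$.

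Suppose $|w|^2\le2N$ and $\Delta_{A_1}\le0$. Then $|x'|$ and $|w+A_1(x-x')|$ are at most $2\sqrt N$, and $|x-x'|\le3\sqrt N$. So
$$\Delta_A\le\Delta_{A_1}+12\eta N+9\eta^2N\le\delta N. \tag{17}$$

Now fix $A\in\mathcal A_b$. Call $(x,w)$ *typical* if $|w|^2\le2N$ and $|x-\hat x|_Q^2\le(1+\delta)N$, where $\hat x=\hat x(Ax+w)$. For all $x,x'\in\mathbb R^N$, define
$$\alpha(x)=\Pr_w\{(x,w)\text{ is not typical}\},$$
$$\Phi(x,x')=\Pr_w\{(x,w)\text{ is typical},\ \Delta_A(x,x',w)\le\delta N\}\cdot\mathbf 1\{(12)\text{ holds}\}.$$
These two functions do not depend on the lattice. Put
$$\psi(x)=\min\Big(1,\ \alpha(x)+\sum_{x'\in\Gamma}\Phi(x,x')\Big).$$
By (16) and (17), on $\mathcal E$ every channel with $\|A_1-A\|\le\eta$ satisfies
$$\Pr\{\text{error}\mid x\}\le2\psi(x). \tag{18}$$

### Step 3. The average over the whole codebook

**Lemma 9.** The variables $Y_A=V_b\sum_{x\in\Gamma}f(x)\psi(x)$, for $A\in\mathcal A_b$, form a negligible family.

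*Proof.* By (7) and (9), $\int f\alpha\le4Ne^{-\delta^2N/8}$. So $V_b\sum_{x\in\Gamma}f(x)\alpha(x)$ is negligible, by (10) and Proposition 6.

It remains to verify the hypotheses of Proposition 7 for
$$K(x,x')=V_bf(x)\Phi(x,x').$$
This function vanishes outside $2\mathcal B\times2\mathcal B$, and $\operatorname{vol}(2\mathcal B)\le(2e^{c_b})^NV_b$. By (10), $\sup K\le e^{-\varepsilon N}$.

By (15), the event defining $\Phi$ implies
$$|x'-\hat x|_Q^2\le(1+2\delta)N. \tag{19}$$
Computing the volume of this ellipsoid gives, for every $x$,
$$\int\Phi(x,x')\,dx'\le v_N(1+2\delta)^{N/2}e^{-c_bN}\le V_be^{-\varepsilon N/2}. \tag{20}$$
Hence $V_b^{-2}\iint K\le e^{-\varepsilon N/2}$.

The third quantity in (6) is
$$\mathcal J=\int f(\lambda z+u)\,\Phi(\lambda z+u,\lambda'z+u')\,dz .$$
If $|\lambda|\ge2$, then $\mathcal J\le2^{-N}$. If $\lambda=0$, then $\lambda'\ne0$, and (10) and (20) give $\mathcal J\le e^{-\varepsilon N}$.

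If $|\lambda|=1$, substitute $x=\lambda z+u$ and use (7). For some integer $k$ and some vector $v$,
$$\mathcal J\le N\int\phi(x)\,\Phi(x,kx+v)\,dx .$$

*Case $k\ne0$.* By (15), on the event defining $\Phi$,
$$\phi(x)\phi(y-Ax)\le e^{\delta N/2}\phi(x')\phi(y-Ax').$$
Integrating over $y$ gives $\phi(x)\Phi(x,x')\le e^{\delta N/2}\phi(x')$. Also $\phi(x)\Phi(x,x')\le\phi(x)$. Taking the geometric mean of these two bounds,
$$\mathcal J\le Ne^{\delta N/4}\int\sqrt{\phi(x)\phi(kx+v)}\,dx .$$
For $|k|\ge2$, the integral is at most $2^{-N/2}$ by Cauchy–Schwarz. For $k=\pm1$, it equals $e^{-|v|^2/8}$, and by (12) we have $\mathcal J=0$ unless $|v|>\rho\sqrt N$. Since $\rho<1$ and $\delta\le\rho^2/4$, both situations give
$$\mathcal J\le Ne^{-\rho^2N/16}.$$

*Case $k=0$.* By (12), again $\mathcal J=0$ unless $|v|>\rho\sqrt N$. Take $x=v$ in (8), multiply by $q(y)$ and integrate. This gives
$$\int q(y)\,e^{-|v-\hat x(y)|_Q^2/2}\,dy=e^{-NJ(A)-|v|^2/2}.$$
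By (19) and Markov's inequality,
$$\mathcal J\le N\exp\Big(N\Big(\frac12+\delta-c_b-\frac{\rho^2}2\Big)\Big)=Ne^{(\delta-\tau)N}\le Ne^{-\tau N/2}.$$

All the quantities in (6) are therefore at most $e^{-\varepsilon'N}$, for some $\varepsilon'>0$ independent of $A$ and $N$. Proposition 7 completes the proof. ∎

### Step 4. Every message

Put $\omega(x)=V_ef(x)\psi(x)$ and $Y_{A,m}=\sum_{x\in\Gamma_m}\omega(x)$. By (18), on $\mathcal E$,
$$\Pr\{\text{error}\mid m\}\le2Y_{A,m}/\nu_m. \tag{21}$$

We bound $Y_{A,m}$ by a standard moment calculation for linear hashing (compare [17]). Condition on a grid $\Gamma$ for which $\mathcal E$ holds. The weights $\omega$ are then fixed, and
$$\max\omega\le e^{-\varepsilon N},\qquad \sum_{x\in\Gamma}\omega(x)=MY_A .$$
Distinct points of $\Gamma\cap\mathcal B$ are distinct modulo $p\Lambda_b$, because every nonzero vector of $p\Lambda_b$ is longer than $p\rho\sqrt N>2\sqrt N$.

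First let $\mathcal L$ be uniform among *all* affine maps. Given $\mathcal L(x_1)=\dots=\mathcal L(x_{j-1})=m$, the value $\mathcal L(x_j)$ is uniform unless $x_j$ lies in the affine span of the earlier points in the $\mathbb F_p$-affine space $\Gamma/p\Lambda_b$. For $j\le t$, that span contains at most $p^t$ points of $\Gamma\cap\mathcal B$.

Expand $Y_{A,m}^t$ and sum successively over $x_t,\dots,x_1$. This bounds its expectation by $(Y_A+p^te^{-\varepsilon N})^t$. A uniform affine map is surjective with probability at least $1-p^{\ell-N}\ge1/2$. So in our ensemble, on $\mathcal E$,
$$\mathbb E\big[Y_{A,m}^t\mid\Gamma\big]\le2\big(Y_A+p^te^{-\varepsilon N}\big)^t .$$

Given $a$, Lemma 9 provides $\gamma_1\in(0,\varepsilon]$ with $\Pr\{Y_A>e^{-\gamma_1N}\}\le e^{-(a+1)N}$. By Markov's inequality,
$$\Pr\big(\mathcal E\cap\{Y_{A,m}>e^{-\gamma_1N/2}\}\big)\le e^{-(a+1)N}+2(1+p^t)^te^{-\gamma_1tN/2}.$$
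For a fixed $t\ge2(a+1)/\gamma_1$ and large $N$, this is at most $e^{-aN}$. There are $e^{O(N)}$ pairs $(A,m)$, so
$$\mathbf 1_{\mathcal E}\max_{A\in\mathcal A_b,\ m}Y_{A,m}\ \text{ is negligible.} \tag{22}$$

## 7. Proofs of the main results

### Proof of Theorem 1

There is $\gamma_0>0$ such that, with probability tending to $1$, the event $\mathcal E$ holds and the quantities in (11), (13) and (22) are at most $e^{-\gamma_0N}$. Fix such an outcome, and take $0<\gamma<\min(\gamma_0,\delta^2/8)$. Then (21) gives part 1. Inequality (14), together with $\sigma(H)\le\sigma(A)$, gives part 2. ∎

### Proof of Corollary 2

Choose $\theta>0$ with $R<C_b-C_e-2\theta$. Apply Theorem 1 through (1), with
$$c_b=\frac{C_b-\theta}{2n},\qquad c_e=\frac{C_e+\theta}{2n},\qquad r=\frac R{2n}.$$
Part 1 follows because $\ln M=O(T)$.

For random channels,
$$\Pr\{\text{error}\mid m\}\le e^{-\gamma N}+\Pr\{\mathcal C_T(H_b)<C_b-\theta\},$$
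$$\mathbb E\,\sigma\le e^{-\gamma N}+\Pr\{\mathcal C_T(H_e)>C_e+\theta\}.$$
The leaked mutual information is at most $(\ln M)\,\mathbb E\,\sigma$. This proves parts 2 and 3.

For the converse, both models contain the static pair in which $H_b^\dagger H_b$ and $H_e^\dagger H_e$ are scalar matrices with capacities exactly $C_b$ and $C_e$. This pair is equivalent to $2n$ uses of a real scalar Gaussian wiretap channel per time step. The secrecy capacity of that channel is the difference of the two capacities, even under weak secrecy and an average power constraint [18]. ∎

### Proof of Theorem 3

We use Forney's concatenation [19] with Reed–Solomon secret sharing [20]. Treating noisy leakage as random exposure of symbols is as in [21].

**Construction.** Choose $\theta>0$ and $0<R_1<C_b-C_e-2\theta$ with $(1-7\theta)R_1\ge R$. Take an inner code from Theorem 1 with rate $R_1$ and thresholds $C_b-\theta$ and $C_e+\theta$, converted by (1). Let its dimension $N$ cover a whole number of fading blocks. Identify its $M=p^\ell$ messages with the field $\mathbb F_M$, and put $u=\lceil\theta M\rceil$.

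Alice forms a polynomial over $\mathbb F_M$ of degree less than $M-4u$. Its lowest $2u$ coefficients are uniformly random, and its other $M-6u$ coefficients are the message. She sends its $M$ values in $M$ consecutive segments, using the inner encoder independently on each.

The rate is at least $R$ for large $N$. Reed–Solomon decoding corrects $2u$ wrong values in polynomial time. Any $2u$ values are jointly uniform, whatever the message is.

**Complexity.** The length is $T=MN/2n$, so $N=\Theta(\log T)$. By (11), the inner codebook has at most $2e^{c_bN}=T^{O(1)}$ points. Store them with their labels. Bob minimizes (2) over this table, which succeeds whenever the unrestricted decoder does. If $J(H)<c_b$ on a segment, he outputs an arbitrary symbol.

Bob also needs $s$. He takes $s=1$ if $J(H)\le c_b+1$. Otherwise he starts from $s^2=2c_bN/\operatorname{tr}(H^{\mathsf T}H)$, where $J(sH)\le c_b$, and doubles $s^2$ until $J(sH)\ge c_b$. Each doubling raises $J$ by less than $1$. Since $\det(I+s^2H^{\mathsf T}H)\ge s^2\operatorname{tr}(H^{\mathsf T}H)$, he needs $O(N)$ doublings.

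**Performance.** Call a segment *bad* if Bob's or Eve's channel violates its inner threshold there. Fix a channel realization with at most $u$ bad segments.

Given the polynomial, Bob errs on the good segments independently, each with probability at most $e^{-\gamma N}$. The probability of more than $u$ such errors is at most $2^Me^{-\gamma Nu}\le e^{-M}$. Otherwise there are at most $2u$ errors in total, and he decodes correctly.

For Eve, use the decomposition $P_m=(1-\sigma)P_*+\sigma P_m'$ on each good segment. Call the segment *exposed* when the second component is used. Exposures are independent of each other and of the polynomial. More than $u$ of them occur with probability at most $e^{-M}$. Given any set of at most $u$ exposures, Eve's observation depends on at most $2u$ values, so its law does not depend on the message. The whole code therefore has $\sigma\le e^{-M}$.

Finally, let $\pi_N$ be the probability that a segment is bad. For stationary ergodic fading, the ergodic theorem gives $\pi_N\to0$. By Markov's inequality, more than $u$ segments are bad with probability at most $\pi_N/\theta\to0$. For i.i.d. fading, that probability is at most $2^M\pi_N^u\le e^{-M}$ for large $N$. For static channels it is zero. Since $M=\Theta(T/\log T)$, the theorem follows. ∎

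## 8. Sharpness and limitations

**The factor $T$ in (F) is needed for strong secrecy.** This was suspected in [1]. Let Bob's channel be static. Let Eve's channel equal Bob's up to an almost surely finite random time $S$, and vanish afterwards. The law of large numbers then holds for Eve with $C_e=0$.

By Fano's inequality, any code with $M$ equiprobable messages and error probability $P_e$ leaks at least
$$\Pr\{S\ge T\}\big((1-P_e)\ln M-\ln2\big).$$
At positive rate, strong secrecy therefore forces $T\Pr\{S\ge T\}\to0$.

**Convergence cannot be uniform over all fading laws.** An i.i.d. law of capacity $C_b$ can vanish throughout the first $T$ uses with probability arbitrarily close to $1$. This is why the uniform statement in Corollary 2 is made for the realized mutual information, in model (AV).

**The codes are not explicit.** The lattices of [1] are defined algebraically, although no efficient algorithm for constructing them is given there. Ours are drawn at random, and the same is true of the table in Theorem 3. The exponent $\gamma$ has not been optimized. Polynomial-time decoding in the full model (AV) is not proved here.
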